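\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sign}{\mathsf{Sign}}
\newcommand{\NEQ}{\mathbf{NEQ}}
\newcommand{\NAND}{\mathbf{NAND}}

\title{A Short Proof of Sign Hardness for Two-State Spin Systems\\ with Negative Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fei, Goldberg and Lu found a region of real $2\times2$ interaction matrices in which the sign of the partition function is \#P-hard to compute. Their proof uses an algorithm that builds gadgets approximating any prescribed external field to exponential accuracy. We give a short proof of the full theorem that needs no such algorithm. Finitely many fixed gadgets, together with parallel repetition, simulate the independent-set constraint. One fixed negative weight then lets us compare the number of independent sets of a graph with any given integer. The argument includes the Ising case, and the only external result it uses is the \#P-hardness of counting independent sets.
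\end{abstract}

\section{Introduction}

The partition function of a spin system is a sum of exponentially many weights. When some interactions are negative, these weights can cancel, and the sign of the sum can be as hard to find as the exact answer to a counting problem. This paper gives an elementary explanation of that phenomenon for systems with two spins.

\subsection{The Problem}

Graphs may have loops and parallel edges. Given rational parameters $\beta$ and $\gamma$, the interaction matrix and the partition function of a graph $G=(V,E)$ are
\[
A=\begin{bmatrix}A_{00}&A_{01}\\A_{10}&A_{11}\end{bmatrix}
 =\begin{bmatrix}\beta&1\\1&\gamma\end{bmatrix},
\qquad
Z_G=\sum_{\sigma\in\{0,1\}^V}\ \prod_{\{u,v\}\in E}A_{\sigma(u),\sigma(v)}.
\]
The parameters are fixed, the graph is the input, and the task is to find the sign of $Z_G$. Hardness is understood with respect to polynomial-time Turing reductions.

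Goldberg and Jerrum \cite{GJ14} proved that this task is \#P-hard for the Ising models $\beta=\gamma\in(-1,0)$. Fei, Goldberg and Lu \cite{FGL25} extended their result to a two-dimensional region. They also gave approximation schemes and a positivity theorem for parameters outside that region, which we do not revisit.

\subsection{Our Results}

We give a new proof of the hardness theorem of Fei, Goldberg and Lu \cite[Theorem 1.3]{FGL25}.

\begin{theorem}\label{thm:main}
Let $(\beta,\gamma)\in\mathbb{Q}^2\setminus\{(1,-1),(-1,1)\}$ satisfy $\min\{\beta,\gamma\}<0$ and $-2<\beta+\gamma<1$. Then computing the sign of $Z_G$ from $G$ is \#P-hard. This remains true under the promise that $Z_G\neq0$.
\end{theorem}

The proof in \cite{FGL25}, the only earlier one we know of, has four stages. It shows that the external fields realized by gadgets are dense in $\mathbb{R}$. It then makes this effective, with exponential accuracy, by iterating contracting maps along a path. Next it simulates a strong and almost symmetric Ising interaction. Finally it locates an approximate zero of a partition function and extracts a number of minimum cuts from that zero. The case $\beta=\gamma$ is quoted from \cite{GJ14}.

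We need none of these four stages, for two reasons. First, a sign oracle can be used to count without a tunable field. If independent-set constraints and the single field $\gamma<0$ can be simulated, then so can
\[
i(H)+\gamma\, i(H'),
\]
where $i(\cdot)$ counts independent sets. All the tuning is done by the graph $H'$, since every positive integer $N$ is the number of independent sets of an explicit graph with $O(\log N)$ vertices.

Second, these constraints can be simulated using only coarse control of the fields. Repeating an interaction many times suppresses all its entries except those of largest absolute value. The two off-diagonal entries of a symmetric interaction are exactly equal, so to obtain disequality it is enough to place a field somewhere in a wide interval. Disequality then lets us cancel unwanted fields exactly. The only error estimate in the paper is the one in Lemma~\ref{lem:power}.

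\subsection{More Related Work}

The small gadgets of Section~\ref{sec:ratios}, including the map $f$, come from the opening lemmas of \cite[Section 3.1]{FGL25}; we reprove what we use. The exponential-accuracy method of that paper is analogous to the one in \cite{BGGS20}, and its final reduction follows \cite{GJ14}. A nonzero promise for sign problems appears in \cite{GG17}.

Our tools are familiar from counting CSPs with nonnegative weights. Pinning by merging variables and by repetition is used by Dyer, Goldberg and Jerrum \cite{DGJ09,DGJ10}. Bulatov, Dyer, Goldberg, Jerrum and McQuillan \cite{BDGJM13} develop a general theory of gadgets and their limits, in which fields and powers turn antiferromagnetic interactions into hard constraints. Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y \cite{BBGMZ20} show that one increasing and one decreasing unary weight suffice for the resulting hardness of approximation. Lemma~\ref{lem:nand} is in the spirit of these last two papers. Comparing counts through the sign of a difference is standard in complexity theory (see \cite{FFK94}), and the graphs $T_N$ of Section~\ref{sec:proof} are folklore. Our contribution is to combine these tools into a direct proof of Theorem~\ref{thm:main}.

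\section{Preliminaries}

\subsection{Notations}

We write a function $F:\{0,1\}\to\mathbb{Q}$ as the pair $(F(0),F(1))$, and we identify functions $\{0,1\}^2\to\mathbb{Q}$ with $2\times2$ matrices. We will use
\[
\delta_0=(1,0),\qquad \delta_1=(0,1),\qquad
\NEQ=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\NAND=\begin{bmatrix}1&1\\1&0\end{bmatrix}.
\]
The number of independent sets of a simple graph $H$, including the empty set, is denoted by $i(H)$.

\begin{proposition}[Provan and Ball \cite{PB83}]\label{prop:IS}
Computing $i(H)$ for a given simple graph $H$ is \#P-hard.
\end{proposition}

\subsection{\#CSP and Sign Problems}

Let $\cF$ be a finite family of rational-valued unary and binary functions on $\{0,1\}$. An \emph{instance} $I$ over $\cF$ consists of a set of Boolean variables and a list of constraints. Each constraint applies a member of $\cF$ to variables, which need not be distinct. The weight of an assignment is the product of the values of the constraints, and $Z(I)$ is the sum of the weights of all assignments.

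\begin{itemize}[leftmargin=0pt,itemsep=0pt]
\item[] \textbf{Name} $\Sign(\cF)$.
\item[] \textbf{Instance} An instance $I$ over $\cF$ with $Z(I)\neq0$.
\item[] \textbf{Output} The sign of $Z(I)$.
\end{itemize}
Instances over $\{A\}$ are just graphs, so Theorem~\ref{thm:main} says that $\Sign(\{A\})$ is \#P-hard.

\begin{definition}
A function $F$ \emph{can be added} to $\cF$ if $\Sign(\cF\cup\{F\})$ reduces to $\Sign(\cF)$ in polynomial time, using only queries with nonzero partition function.
\end{definition}

\begin{lemma}[Gadgets]\label{lem:gadget}
Suppose that $F(\mathbf{x})=c\sum_{\mathbf{y}}P(\mathbf{x},\mathbf{y})$, where $c$ is a nonzero rational and $P$ is a product of constraints from $\cF$ on the Boolean variables $\mathbf{x},\mathbf{y}$. Then $F$ can be added to $\cF$.
\end{lemma}
\begin{proof}
Replace each $F$-constraint by a copy of $P$ with fresh variables $\mathbf{y}$. If there are $t$ such constraints, the partition function is multiplied by the known nonzero number $c^{-t}$.
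\end{proof}

\begin{lemma}[Powering]\label{lem:power}
Let $F\in\cF$ be not identically zero. Let $F^*$ equal $1$ at the points where $|F|$ is largest and $0$ elsewhere. Then $F^*$ can be added to $\cF$.
\end{lemma}
\begin{proof}
Put $M=\max|F|$, and fix a rational $\rho\in(0,1)$ such that $(F/M)^2\le\rho$ wherever $F^*=0$. Fix a positive integer $D$ such that all values of the functions in $\cF$ lie in $D^{-1}\mathbb{Z}\cap[-D,D]$.

Let $I$ be an instance over $\cF\cup\{F^*\}$ with $n$ variables and $m$ constraints, of which $t$ use $F^*$. If $Z(I)\ne0$, then $|Z(I)|\ge D^{-m}$. Form $I_k$ by replacing each $F^*$-constraint with $2k$ copies of $F$ on the same variables, and divide all weights in $I_k$ by $M^{2kt}$. An assignment on which every $F^*$-constraint equals $1$ keeps its weight. Any other assignment had weight $0$ and now has weight at most $D^m\rho^k$ in absolute value. Hence
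\[
\bigl|M^{-2kt}Z(I_k)-Z(I)\bigr|\le 2^nD^m\rho^k .
\]
For a suitable $k=O(n+m)$ the right side is less than $D^{-m}$, so $Z(I_k)$ is nonzero and has the same sign as $Z(I)$.
\end{proof}

\section{\#P-Hardness}

Fix $(\beta,\gamma)$ as in Theorem~\ref{thm:main}. Exchanging the two spins swaps $\beta$ and $\gamma$ without changing $Z_G$, so we may assume $\gamma\le\beta$. Then
\begin{equation}\label{eq:basic}
\gamma<0,\qquad \beta>-1,\qquad \beta\gamma\neq1 .
\end{equation}
Indeed, $2\beta\ge\beta+\gamma>-2$, and $\beta\gamma=1$ would give $\beta+\gamma=\gamma+1/\gamma\le-2$.

Starting from $\cF=\{A\}$, we will add finitely many functions, one at a time, and call the functions so obtained \emph{available}. The functions and the number of steps depend only on $(\beta,\gamma)$. The reductions therefore compose to a polynomial-time reduction from $\Sign(\cF)$ to $\Sign(\{A\})$.

\subsection{Realizing a Large and a Small Ratio}\label{sec:ratios}

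\begin{lemma}\label{lem:pins}
The functions $\delta_0$ and $\delta_1$ are available.
\end{lemma}
\begin{proof}
We first add $\delta_0$ to $\{A\}$. If $\beta>\gamma$, a pendant edge gives $\sum_yA(x,y)=(1+\beta,1+\gamma)$. Since $\beta>\gamma$ and $\beta+\gamma>-2$, we have
\begin{equation}\label{eq:pendant}
|1+\gamma|<1+\beta,
\end{equation}
so powering gives $\delta_0$. If $\beta=\gamma$, take an instance $I$ over $\{A,\delta_0\}$ that uses $\delta_0$. Merge all variables carrying $\delta_0$ into one vertex and delete the $\delta_0$-constraints. Flipping all spins preserves weights in the resulting graph $G$, so $Z_G=2Z(I)$, and again $\delta_0$ can be added.

We next add $\delta_1$. If $\beta<1$, then $|\beta|<1$, and we power $\sum_yA(x,y)\delta_0(y)=(\beta,1)$. If $\beta\ge1$, a pendant edge with a loop at its far end gives
\[
\sum_yA(x,y)A(y,y)=(\beta^2+\gamma,\ \beta+\gamma^2).
\]
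The second entry exceeds the first by $(\beta-\gamma)(1-\beta-\gamma)>0$, and the two entries have sum $\beta^2+\beta+\gamma^2+\gamma\ge2-\frac14>0$. So the second is larger in absolute value, and powering gives $\delta_1$.
\end{proof}

Call a rational number $r$ an \emph{available ratio} if the function $(1,r)$, that is $x\mapsto r^x$, is available. By Lemma~\ref{lem:gadget}, the ratio $1$ and products of available ratios are available. Moreover $\sum_yA(x,y)r^y=(\beta+r,\,1+\gamma r)$, so if $r\neq-\beta$ is available, then so is
\[
f(r)=\frac{1+\gamma r}{\beta+r}.
\]

\begin{lemma}\label{lem:ratios}
The ratio $\gamma$ is available, as are ratios $p$ and $q$ with $0<|q|<1<|p|$.
\end{lemma}
\begin{proof}
Pinning one end of an edge gives $A(x,1)=(1,\gamma)$ and $A(x,0)=(\beta,1)$. Thus $\gamma$ is available, and so is $1/\beta$ when $\beta\ne0$.

Case 1: $|\beta|=|\gamma|$. This common value is neither $0$ nor $1$, by \eqref{eq:basic} and $(\beta,\gamma)\ne(1,-1)$. Take $p$ and $q$ to be $\gamma$ and $1/\beta$ in the appropriate order.

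Case 2: $|\beta|\neq|\gamma|$. Now $\beta>\gamma$ and $\beta+\gamma\neq0$. Take $p=f(\gamma)=(1+\gamma^2)/(\beta+\gamma)$. We have $|p|>1$ because
\[
-(1+\gamma^2)\le2\gamma<\beta+\gamma<1 .
\]
If $\gamma\neq-1$, take $q=f(1)=(1+\gamma)/(1+\beta)$, which works by \eqref{eq:pendant}. If $\gamma=-1$, take $q=f(p^2)=-(p^2-1)/(p^2+\beta)$, which lies in $(-1,0)$ because $\beta>-1$.
\end{proof}

\subsection{Simulating Independent Sets}

\begin{lemma}\label{lem:anti}
There is an available symmetric matrix $B$ with $0<B_{00}B_{11}<B_{01}^2$.
\end{lemma}
\begin{proof}
The available ratios $\gamma p^{2j}$ tend to $-\infty$. Fix one of them, $r$, that is less than both $-\beta^2$ and $-1/\gamma^2$. A path of length two with ratio $r$ on its middle vertex gives
\[
B=A\begin{bmatrix}1&0\\0&r\end{bmatrix}A
 =\begin{bmatrix}\beta^2+r&\beta+\gamma r\\ \beta+\gamma r&1+\gamma^2r\end{bmatrix}.
\]
Both diagonal entries are negative, and $\det B=r(\beta\gamma-1)^2<0$ by \eqref{eq:basic}.
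\end{proof}

\begin{lemma}\label{lem:nand}
The functions $\NEQ$ and $\NAND$ are available.
\end{lemma}
\begin{proof}
Let $a=|B_{00}/B_{01}|$ and $b=|B_{01}/B_{11}|$, so that $0<a<b$. Fix $k\geq1$ with $|p|a^k<b^k$. Start from a power of $q$ of absolute value at most $a^k$, and multiply by $p$ until the absolute value first exceeds $a^k$. This gives an available ratio $s$ with $a^k<|s|\le|p|a^k<b^k$. Hence in the available function
\[
B(x,y)^k s^{x+y}=\begin{bmatrix}B_{00}^k&B_{01}^ks\\ B_{01}^ks&B_{11}^ks^2\end{bmatrix},
\]
the two equal off-diagonal entries are strictly larger in absolute value than the diagonal ones. Powering gives $\NEQ$.

With $\NEQ$ and $\delta_0$, a gadget can use negated variables and the constant $0$. So the function
\[
B(x,y)\,B(1-x,0)\,B(1-y,0)=B_{00}B_{01}^2\begin{bmatrix}1&1\\1&\theta\end{bmatrix},
\qquad\text{where }\theta=\frac{B_{00}B_{11}}{B_{01}^2}\in(0,1),
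\]
is available. Powering gives $\NAND$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ratios} and~\ref{lem:nand} and Proposition~\ref{prop:IS}, it suffices to count independent sets using an oracle for $\Sign(\{\NEQ,\NAND,(1,\gamma)\})$.

We first construct, for each positive integer $N$, a graph $T_N$ with $i(T_N)=N$. The graph $T_1$ has no vertices. To get $T_{2N}$, add an isolated vertex to $T_N$. To get $T_{2N+1}$, add to $T_{2N}$ a vertex adjacent to all the others. Then $T_N$ has at most $2\log_2N$ vertices and can be built in time polynomial in $\log N$.

Write $\gamma=-c/d$ with positive integers $c$ and $d$. Given a simple graph $G$ on $n$ vertices and an integer $0\le K\le2^n$, let $H$ be the disjoint union of $G$ and $T_{2c}$, and let $H'=T_{d(2K+1)}$. The instance $I$ has one variable for each vertex of $H$ and of $H'$, and two more variables $z$ and $z'$. Its constraints are:
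\begin{itemize}[itemsep=0pt]
\item $\NAND$ on every edge of $H$ and of $H'$;
\item $\NAND(z,v)$ for every $v\in V(H)$, and $\NAND(z',v)$ for every $v\in V(H')$;
\item $\NEQ(z,z')$, and the unary function $(1,\gamma)$ on $z$.
\end{itemize}
When $z=0$, all variables of $H'$ are forced to $0$, and those of $H$ range over the independent sets of $H$. When $z=1$, the roles are reversed and there is an extra factor $\gamma$. Therefore
\[
Z(I)=i(H)+\gamma\,i(H')=2c\,i(G)-c(2K+1)=c\,\bigl(2i(G)-2K-1\bigr).
\]
This number is never zero, and it is positive exactly when $i(G)>K$. Since $1\le i(G)\le2^n$, binary search on $K$ finds $i(G)$ with $O(n)$ queries of polynomial size.
\end{proof}

\section{Concluding Remarks}

The shape of the parameter region matters only in Section~\ref{sec:ratios}. The bound $\beta+\gamma>-2$ makes a pendant edge favor spin $0$ when $\beta>\gamma$, and the bound $\beta+\gamma<1$ makes a pendant edge with a loop favor spin $1$ when $\beta\ge1$. The excluded point $(1,-1)$ is where Case~1 of Lemma~\ref{lem:ratios} fails.

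The rest of the argument applies whenever $\gamma<0$, $\beta\gamma\ne1$, and ratios $p,q$ with $0<|q|<1<|p|$ are available. Indeed, powering $(1,q)$ and $(1,p)$ supplies both pins, and hence the ratio $\gamma$. Like the reduction of \cite{FGL25}, ours produces vertices of unbounded degree, so it does not determine the complexity of the sign problem under a fixed degree bound.

\end{document}
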